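# A short proof that the popcorn graph has box dimension 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Fraser and Yu proved that the graph of the popcorn function has box dimension $4/3$ and computed its Assouad spectrum. Their proofs use Duffin–Schaeffer estimates, the Chung–Erdős inequality and a lower bound for Euler's function. We replace these tools by an explicit construction: weighted mediants of Farey neighbours give at least $K^4/32$ points of the graph at mutual distance at least $1/(4K^3)$. This determines the covering numbers up to constant factors. The Assouad spectrum then follows by the pigeonhole principle.

## 1. Introduction

The *popcorn function* $f:[0,1]\to\mathbb R$ is given by $f(p/q)=1/q$ when $1\le p<q$ are coprime integers, and by $f(x)=0$ at all other points. Let $G$ be its graph, and let
$$F=\{(p/q,\,1/q): p,q\in\mathbb Z,\ 1\le p<q\}\ \cup\ \big([0,1]\times\{0\}\big)$$
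be the *full popcorn set*. Thus $G\subset F\subset[0,1]^2$.

All squares below are closed and axis-parallel. For a bounded set $X\subset\mathbb R^2$, let $N_\delta(X)$ be the least number of squares of side $\delta$ that cover $X$, and put
$$N_{R,\delta}(X)=\max\{N_\delta(X\cap C): C\text{ a square of side }R\}.$$
The *box dimension* $\dim_BX$ is the limit of $\log N_\delta(X)/\log(1/\delta)$ as $\delta\to0$, when it exists. For $0<\theta<1$, the *Assouad spectrum* $\dim_A^\theta X$ of Fraser and Yu [4] is the infimum of those $s\ge0$ for which $N_{\delta^\theta,\delta}(X)=O\big(\delta^{-(1-\theta)s}\big)$ on $0<\delta<1$.

### Previous results

Chen, Fraser and Yu [3] proved that, for $X=G$ and for $X=F$,
$$\dim_BX=\frac43,\qquad \dim_A^\theta X=\begin{cases}\dfrac{4/3-\theta}{1-\theta},&0<\theta<2/3,\\[2mm] 2,&2/3\le\theta<1.\end{cases}\tag{1}$$

The upper bounds are easy, and the difficulty lies in the lower bounds. For the box dimension, they cut the graph into horizontal strips of height $\delta$. In each strip they bound the measure of a union of intervals by the Chung–Erdős inequality, using the Duffin–Schaeffer overlap estimate and the bound $\varphi(n)\gg n/\log\log n$. Summing over the strips gives $N_\delta(G)\gg_\varepsilon\delta^{-4/3+\varepsilon}$. The spectrum requires a second, longer argument, with a different decomposition and a local Duffin–Schaeffer estimate.

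Chen [2] extended (1) to heights $q^{-t}$. Banaji and Chen [1] found the box, Assouad and intermediate dimensions of higher-dimensional analogues. As explained in [1], the lower bounds for box dimension in these papers follow the strategy of [3]. I know of no earlier proof by a different method.

### What is new

We give a short, self-contained proof of (1) in the following stronger form, which has no loss of $\delta^\varepsilon$.

**Theorem 1.** *For $0<\delta\le1$,*
$$2^{-13}\,\delta^{-4/3}\le N_\delta(G)\le N_\delta(F)\le5\,\delta^{-4/3}.$$
*In particular, $\dim_BG=\dim_BF=4/3$.*

**Theorem 2.** *For $0<\delta\le R\le1$, put $W=R\,\delta^{-2}\min(R,\delta^{2/3})$. Then*
$$2^{-23}\,W\le N_{R,\delta}(G)\le N_{R,\delta}(F)\le6\,W.$$
*In particular, the Assouad spectra of $G$ and $F$ are given by (1).*

The upper bounds are proved as in [3]. The proofs of the lower bounds are new.

For Theorem 1 we write down a separated set, so there are no overlaps to estimate and no strips to sum over. Each of our points has denominator at most $2K^2$ and is the intersection of two lines with integer coefficients of size at most $K$. Since a nonzero integer has absolute value at least $1$, another such point cannot be very close to either line without lying on it. The only arithmetic input is Bézout's identity.

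Theorem 2 is deduced from Theorem 1 with no further arithmetic. The constants have not been optimised.

The integrality principle is the one familiar from Liouville's inequality. Lines through the origin already appear in the "collapsed view" of [3], whereas we use lines through all the Farey points of the $x$-axis. Farey sequences were used in [6] to study a different set, the union of the vertical segments under the graph.

## 2. The box dimension

Fix an integer $K\ge1$, and let $P$ be the set of coprime pairs in $\{1,\dots,K\}^2$. List the reduced fractions in $[0,1]$ with denominator at most $K$ in increasing order, from $0/1$ to $1/1$. The open intervals between consecutive terms are the *Farey intervals*. They are pairwise disjoint. We recall two classical facts, with proofs for completeness.

**(A)** *We have $|P|\ge K^2/4$, and there are at least $K^2/8$ Farey intervals.*

At most $(K/g)^2$ pairs have both entries divisible by $g$, and $\sum_{g\ge2}g^{-2}\le\frac14+\int_2^\infty t^{-2}\,dt=\frac34$. This gives the first claim. The right endpoints of the Farey intervals correspond to the pairs $(m,n)\in P$ with $m\le n$, and by symmetry these make up at least half of $P$.

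**(B)** *The endpoints $a/b<c/d$ of a Farey interval satisfy $bc-ad=1$* (see [5, Chapter III]).

Given $a/b<1$ in the list, Bézout's identity provides integers $c,d$ with $bc-ad=1$ and $K-b<d\le K$. Then $c/d=a/b+1/(bd)\le1$ is also in the list. It is the next term, because any fraction $p/q$ strictly between the two has $q=b(cq-dp)+d(bp-aq)\ge b+d>K$.

**Lemma.** *If $4K^3\delta<1$, then $N_\delta(G)\ge K^4/32$.*

*Proof.* For each Farey interval $(a/b,\,c/d)$ and each $(m,n)\in P$, set
$$p=ma+nc,\qquad q=mb+nd\le2K^2.$$
By (B), these two equations are equivalent to
$$bp-aq=n,\qquad cq-dp=m.\tag{2}$$
Since $m$ and $n$ are coprime and positive, (2) shows that $\gcd(p,q)=1$ and $a/b<p/q<c/d$. Hence $(p/q,1/q)\in G$. This point determines its Farey interval, and then determines $(m,n)$ by (2). So by (A) we have constructed at least $K^4/32$ distinct points of $G$.

It remains to show that no square of side $\delta$ contains two of them. Suppose that the constructed points $(x,y)=(p/q,1/q)$ and $(x',y')=(p'/q',1/q')$ lie in one such square. Let $a,b,c,d,m,n$ be the integers used to construct the first point. Dividing (2) by $q$ gives $bx-a=ny$ and $c-dx=my$. Therefore
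$$\begin{aligned}|bp'-aq'-n|&=q'\,|b(x'-x)-n(y'-y)|\le2K^2\cdot2K\delta<1,\\ |cq'-dp'-m|&=q'\,|d(x'-x)+m(y'-y)|\le2K^2\cdot2K\delta<1.\end{aligned}$$
The left-hand sides are integers, so they vanish. Thus $(p',q')$ also solves (2), and so $(p',q')=(p,q)$. ∎

*Proof of Theorem 1.* If $\delta\le1/8$, take $K=\lfloor\delta^{-1/3}/2\rfloor\ge\delta^{-1/3}/4$. Then $4K^3\delta\le1/2$, and the Lemma gives $N_\delta(G)\ge2^{-13}\delta^{-4/3}$. If $\delta>1/8$, this inequality holds because its right-hand side is less than $1$.

For the upper bound, note that for every $t>0$,
$$F\text{ has at most }t^{-2}\text{ points of height greater than }t,\tag{3}$$
since such points have $1\le p<q<1/t$. Take $t=\delta^{2/3}\ge\delta$. The strip $[0,1]\times[0,t]$ is covered by $\lceil1/\delta\rceil\lceil t/\delta\rceil\le4\delta^{-4/3}$ squares of side $\delta$. By (3), at most $\delta^{-4/3}$ points of $F$ remain. ∎

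## 3. The Assouad spectrum

*Proof of Theorem 2.* Put $h=\delta^{2/3}$, so that $\delta^{-4/3}=h^{-2}=h\delta^{-2}$ and $W=R\delta^{-2}\min(R,h)$.

*Lower bound.* Let $S=[0,1]\times[0,2^7h]$. By (3), at most $2^{-14}h^{-2}$ points of $G$ lie outside $S$. Theorem 1 therefore gives
$$N_\delta(G\cap S)\ge(2^{-13}-2^{-14})\,h^{-2}=2^{-14}h\delta^{-2}.$$
The strip $S$ is covered by
$$\Big\lceil\frac1R\Big\rceil\Big\lceil\frac{2^7h}R\Big\rceil\le\frac2R\cdot\frac{2^8h}{\min(R,h)}$$
squares of side $R$. Since $N_\delta$ is subadditive, one of these squares $C$ satisfies
$$N_\delta(G\cap C)\ge2^{-14}h\delta^{-2}\cdot\frac{R\min(R,h)}{2^9h}=2^{-23}W.$$

*Upper bound.* Let $C$ be any square of side $R$. If $R\le h$, then $N_\delta(C)\le\lceil R/\delta\rceil^2\le4W$.

Suppose instead that $R>h$. The part of $F\cap C$ of height at most $h$ lies in an $R\times h$ rectangle, which is covered by $\lceil R/\delta\rceil\lceil h/\delta\rceil\le4W$ squares of side $\delta$. The other points of $F\cap C$ have the form $(p/q,1/q)$ with $q<1/h$. Each such $q$ contributes at most $Rq+1\le2R/h$ points, so there are at most $2Rh^{-2}=2W$ of them. Hence $N_\delta(F\cap C)\le6W$.

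*The spectrum.* For $R=\delta^\theta$ we have $W=\delta^{-(1-\theta)s}$, where
$$s=\frac{2-\theta-\max(\theta,2/3)}{1-\theta}.$$
The two bounds give $\dim_A^\theta G=\dim_A^\theta F=s$, which is the value in (1). ∎

The quasi-Assouad and Assouad dimensions of a bounded planar set lie between its Assouad spectrum and $2$. So both equal $2$ for $G$ and for $F$, which recovers the remaining conclusion of [3].

## References

1. A. Banaji and H. Chen, *Dimensions of popcorn-like pyramid sets*, J. Fractal Geom. **10** (2023), 151–168. arXiv:2212.06961.
2. H. Chen, *Dimensions and spectra of the $t$-popcorn graphs*, J. Math. Anal. Appl. **510** (2022).
3. H. Chen, J. M. Fraser and H. Yu, *Dimensions of the popcorn graph*, Proc. Amer. Math. Soc. **150** (2022), 4729–4742. arXiv:2007.08407.
4. J. M. Fraser and H. Yu, *New dimension spectra: finer information on scaling and homogeneity*, Adv. Math. **329** (2018), 273–328.
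5. G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, 6th ed., Oxford University Press, 2008.
6. V. Trifonov, L. Pasqualucci, R. Dalla-Favera and R. Rabadan, *Fractal-like distributions over the rational numbers in high-throughput biological and clinical data*, Sci. Rep. **1** (2011). arXiv:1010.4328.
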